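\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ba}{\overline a}
\newcommand{\bb}{\overline b}
\newcommand{\bc}{\overline c}
\newcommand{\jap}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Smoothing for the Landau equation by velocity averaging]{$C^\infty$ smoothing for the inhomogeneous Landau equation by velocity averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Henderson and Snelson on the spatially inhomogeneous Landau equation with soft potentials: a bounded weak solution that starts below a Gaussian is smooth while its hydrodynamic quantities, and for very soft potentials one higher moment, stay bounded. The proof uses neither H\"older nor Schauder estimates. It alternates two elementary $L^2$ bounds. Velocity averaging makes the diffusion matrix more regular than the solution, and an energy inequality passes part of this gain back to the solution.
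\end{abstract}

\maketitle

\section{Introduction}

The Landau equation is a kinetic model for a plasma in which most collisions are grazing. Its unknown is a density $f(t,x,v)\geq 0$, with $t\in[0,T_0]$, $x,v\in\R^d$, and $d\geq 2$. With $Y:=\partial_t+v\cdot\nabla_x$, it reads
\begin{equation}\label{e:landau}
Yf=\nabla_v\cdot(\ba\nabla_v f)+\bb\cdot\nabla_v f+\bc f.
\end{equation}
Writing $*$ for convolution in $v$ and $\partial_i$ for $\partial_{v_i}$, and summing over repeated indices, the coefficients are
\[
\ba=a*f,\qquad \bb_i=-\partial_j\ba_{ij},\qquad \bc=\nabla_v\cdot\bb,\qquad
a(w)=a_{d,\gamma}|w|^{\gamma+2}\Big(I-\frac{w\otimes w}{|w|^2}\Big),
\]
where $a_{d,\gamma}>0$. We consider soft potentials, $\gamma\in[-d,0)$. The coefficient $\bc$ is a positive multiple of $|\cdot|^\gamma*f$ if $\gamma>-d$, and of $f$ if $\gamma=-d$. We mostly work with the double divergence form of \eqref{e:landau},
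\begin{equation}\label{e:double}
Yf=\partial_{ij}(\ba_{ij}f)+2\nabla_v\cdot(\bb f).
\end{equation}

The mass, energy, and entropy densities are assumed to satisfy, for all $t$ and $x$,
\begin{equation}\label{e:hydro}
0<m_0\leq\int_{\R^d} f\dd v\leq M_0,\qquad \int_{\R^d}|v|^2f\dd v\leq E_0,\qquad \int_{\R^d} f\log f\dd v\leq H_0.
\end{equation}
Solutions are understood as in \cite{HS}.

\begin{definition}
A function $f\geq0$ is a weak solution if $f$, $\nabla_vf$, and $Yf$ lie in $L^2_{\rm loc}([0,T_0]\times\R^{2d})$, the coefficients are well defined, and \eqref{e:landau} holds in the sense of distributions.
\end{definition}

A weak solution is absolutely continuous along almost every characteristic of $Y$, so it has initial data $f_{\rm in}=f(0,\cdot,\cdot)$. Our purpose is to give a simple proof of the following result of Henderson and Snelson \cite[Theorem 1.1]{HS}.

\begin{theorem}\label{t:main}
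Let $\gamma\in(-2,0)$, and let $f$ be a bounded weak solution of \eqref{e:landau} that satisfies \eqref{e:hydro}. There is $\mu_0>0$, depending only on $d,\gamma,m_0,M_0,E_0,H_0$, with the following property. If
\[
f_{\rm in}(x,v)\leq C_0e^{-\mu|v|^2}
\]
for some $C_0,\mu>0$, then $f\in C^\infty((0,T_0]\times\R^{2d})$, and
\begin{equation}\label{e:pointwise}
|\partial_t^j\partial_x^\beta\partial_v^\alpha f(t,x,v)|\leq C(1+t^{-q})e^{-\mu'|v|^2}
\end{equation}
for all $\mu'<\min\{\mu_0,\mu\}$, all $j\geq0$, and all multi-indices $\alpha,\beta$. Here $C,q\geq 0$ depend only on $d,\gamma,m_0,M_0,E_0,H_0,C_0$, the exponents $\mu,\mu'$, and the order of the derivative.

The same holds for $\gamma\in[-d,-2]$, provided that for all $t$ and $x$,
\begin{equation}\label{e:moment}
\int_{\R^d}|v|^pf\dd v\leq P_0,
\end{equation}
where $p$ is the smallest integer larger than $d|\gamma|/(d+\gamma+2)$. In this case $\mu_0$, $C$, and $q$ may also depend on $P_0$ and $\|f\|_{L^\infty}$, and when $\gamma\leq-d/2-1$, $C$ may depend on $T_0$.
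\end{theorem}

(The dependence of the constants on $\mu$ is implicit in \cite{HS}.) The proof has three ingredients:
\begin{enumerate}
\item[1.] The Gaussian upper bound persists in time, by a barrier argument.
\item[2.] If $f$ is bounded and has $s\geq0$ derivatives in $L^2$, then $\ba$ has $s+\frac19$ derivatives in $L^2$.
\item[3.] If moreover $\ba$ has $s+\frac19$ derivatives in $L^2$, then $f$ has $s+\eps$, where $\eps=\eps(s)>0$ is explicit.
\end{enumerate}
We start from $s=0$ and repeat the last two steps. All three are proved below. Apart from textbook analysis, we quote a single result, the $L^\infty$ bound \eqref{e:CSS} of Cameron, Silvestre, and Snelson \cite{CSS}, whose upper bounds are also an input to \cite{HS}. That bound rests on De Giorgi's method, but its only role here is to make the constants independent of $\|f\|_{L^\infty}$ when $\gamma>-2$. The smoothness of $f$ does not depend on it.

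\subsection{Related work}

The proof in \cite{HS} begins with the H\"older estimate for kinetic equations with rough coefficients \cite{WZ,GIMV}. It then iterates two Schauder estimates, derived from Kolmogorov's fundamental solution, after an anisotropic change of variables from \cite{CSS} that makes the equation uniformly elliptic. Other proofs and sharper forms of kinetic Schauder estimates have since been given by Imbert--Mouhot \cite{IM}, Henderson--Wang \cite{HW}, Dong--Yastrzhembskiy \cite{DY}, and Loher \cite{Loher}. Regularity bootstraps for related problems appear in \cite{HST,IS,GH}. To our knowledge, all earlier routes to Theorem \ref{t:main} pass through H\"older continuity and then through a linear theory for continuous coefficients. We need neither stage, and we do not use the change of variables.

Closest to ours in method is the work of Chen, Desvillettes, and He \cite{CDH}, who combine energy estimates with averaging lemmas to prove smoothness. They start from classical solutions with eight derivatives in weighted $L^2$ spaces. Our contribution is to run such an iteration from a merely bounded solution, by using the extra regularity of $\ba$. A qualitative precedent is the use of velocity averaging in Lions' compactness theorem \cite{Lions}. The idea of keeping velocity derivatives off the rough factor, as \eqref{e:double} does, also appears in the uniqueness theorems for continuous solutions of Alonso--Gualdani--Sun \cite{AGS} and Wang \cite{Wang}.

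The individual tools are classical. Lemma \ref{l:average} is a form of the averaging lemma of Golse--Lions--Perthame--Sentis \cite{GLPS} and DiPerna--Lions \cite{DL}, proved along characteristics in Fourier variables in the manner of Bouchut--Desvillettes \cite{BD}. The combination of averaging with regularity in $v$ goes back to Bouchut \cite{Bouchut}. The splitting of the coefficient in Lemma \ref{l:energy} is the usual symbol smoothing, see \cite{Taylor}. The barriers in Theorem \ref{t:gaussian} are those of \cite{CSS,HS}, and the bounds in the appendix come from \cite{DV,Silvestre,CSS,HS}.

\subsection{Sobolev estimates}

Our main tool is an estimate for linear equations of the form
\begin{equation}\label{e:linear}
Yu=\partial_{ij}(A_{ij}u)+\nabla_v\cdot g+g_0
\end{equation}
(Theorem \ref{t:linear}). Let $\xi$ and $\eta$ be the frequencies dual to $x$ and $v$. Transport moves $\eta$ at speed $|\xi|$, diffusion damps at rate $|\eta|^2$, and the two balance when $|\eta|\approx|\xi|^{1/3}$. Well below this threshold, transport alone gives a gain, because a characteristic spends little time there. Near and above it, we use an energy estimate. The main error in that estimate is a commutator with $A$. Because of the double divergence, the commutator acts on $u$ rather than on $\nabla_vu$, so we can measure $u$ in $L^\infty$ and the rough part of $A$ in $L^2$. This is why $A$ need not be continuous in $t$ or $x$. The constants are polynomial in the ellipticity bounds, so the decay of $f$ absorbs the degeneracy of $\ba$ at large velocities.

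\subsection{Organization of the paper}

Section \ref{s:linear} contains the linear estimates. Section \ref{s:landau} localizes the Landau equation, carries out the iteration, and proves Theorem \ref{t:main}. The pointwise bounds on the coefficients are proved in Appendix \ref{s:A}.

\subsection{Notation}

We write $\jap v=(1+|v|^2)^{1/2}$. The unitary Fourier transform of $u$ in $(x,v)$ is $\hat u(t,\zeta)$, with $\zeta=(\xi,\eta)$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken in all of $(t,x,v)$. The symbol $\lesssim$ hides a constant whose dependence is specified in each section. Functions that agree almost everywhere are identified.

\section{Sobolev estimates for linear kinetic equations}\label{s:linear}

In this section, functions are real and defined on $(-\infty,T)\times\R^{2d}$, equations hold in the sense of distributions, $s\geq0$, and implied constants depend only on $d$ and $s$. We measure regularity by the decay of Fourier tails.

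\begin{definition}
For $S\subset\R^{2d}$, let $\|u\|_S:=\|\hat u\|_{L^2((-\infty,T)\times S)}$. The space $X^s$ is defined by the norm
\[
\|u\|_{X^s}:=\|u\|_\infty+\|u\|_2+\sup_{N\geq1}N^s\|u\|_{\{|\zeta|\geq N\}}.
\]
\end{definition}

These norms are invariant under translations in $(x,v)$ and increase with $s$. The $X^s$ norm controls the $L^2_tH^\ell_{x,v}$ norm for $\ell<s$, and by Cauchy--Schwarz,
\begin{equation}\label{e:interp}
\|u\|_{X^{s+\eps/2}}^2\leq\|u\|_{X^s}\|u\|_{X^{s+\eps}}.
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $M>0$, let $S_M$ be the Fourier multiplier with symbol $\chi(|\zeta|/M)$. It is convolution with a rescaled Schwartz function, and
\begin{equation}\label{e:SM}
\|S_Mu\|_\infty+M^{-1}\|\nabla_xS_Mu\|_\infty\lesssim\|u\|_\infty,\qquad \|u-S_Mu\|_2\leq M^{-s}\|u\|_{X^s}.
\end{equation}

\begin{lemma}\label{l:product}
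We have $\|u_1u_2\|_{X^s}\lesssim\|u_1\|_{X^s}\|u_2\|_{X^s}$.
\end{lemma}

\begin{proof}
Let $M=N/4$. The Fourier transform of $(S_Mu_1)(S_Mu_2)$ is supported in $\{|\zeta|\leq N\}$, so
\[
\|u_1u_2\|_{\{|\zeta|\geq N\}}\leq\|u_1-S_Mu_1\|_2\|u_2\|_\infty+\|S_Mu_1\|_\infty\|u_2-S_Mu_2\|_2.
\]
Now use \eqref{e:SM}.
\end{proof}

\subsection{Low velocity frequencies}

The first estimate uses only the transport operator.

\begin{lemma}\label{l:average}
Suppose that $Yu=\sum_{|\alpha|\leq2}\partial_v^\alpha G_\alpha$, with $u,G_\alpha\in X^s$. Then for $N\geq2$ and $0<\rho\leq N^{1/3}$,
\[
\|u\|_{\{|\zeta|\geq N,\ |\eta|\leq\rho\}}\lesssim\rho^{1/2}N^{-s-1/6}\Big(\|u\|_{X^s}+\sum_\alpha\|G_\alpha\|_{X^s}\Big).
\]
\end{lemma}

\begin{proof}
On the set in question, $|\xi|\geq N/2\geq1$. Fix such a $\xi$, omit it from the notation, and let $h=|\xi|^{-2/3}$. The equation reads $(\partial_t-\xi\cdot\nabla_\eta)\hat u=F:=\sum_\alpha(i\eta)^\alpha\hat G_\alpha$. Integrating the derivative of $\sigma\mapsto(1-\sigma/h)\hat u(t-\sigma,\eta+\sigma\xi)$ over $[0,h]$, we get, almost everywhere,
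\[
\hat u(t,\eta)=\int_0^h\Big[\frac1h\hat u+\Big(1-\frac\sigma h\Big)F\Big](t-\sigma,\eta+\sigma\xi)\dd\sigma.
\]
If $|\eta|\leq\rho$, then $1+|\eta+\sigma\xi|^2\lesssim|\xi|^{2/3}=1/h$ in this integral. With $H=|\hat u|+\sum_\alpha|\hat G_\alpha|$, Cauchy--Schwarz therefore gives
\[
|\hat u(t,\eta)|^2\lesssim\frac1h\int_0^hH(t-\sigma,\eta+\sigma\xi)^2\dd\sigma.
\]
Integrate over $t<T$ and $|\eta|\leq\rho$, and substitute $\eta'=\eta+\sigma\xi$. For each $\eta'$, the set of $\sigma$ with $|\eta'-\sigma\xi|\leq\rho$ has length at most $2\rho/|\xi|$. Hence
\[
\int_{-\infty}^T\int_{|\eta|\leq\rho}|\hat u|^2\dd\eta\dd t\lesssim\rho|\xi|^{-1/3}\int_{-\infty}^T\int_{\R^d}H^2\dd\eta'\dd t.
\]
Integration over $|\xi|\geq N/2$ finishes the proof.
\end{proof}

\subsection{High velocity frequencies}

For the rest of the section, $u$ is a solution of \eqref{e:linear} with bounded support, $A$ is symmetric, and for some $\Lambda\geq1$,
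\begin{equation}\label{e:Lambda}
A\geq\Lambda^{-1}I,\qquad
\|A-I\|_{X^{s+1/9}}+\|\nabla_vA\|_\infty+\|u\|_{X^s}+\|g\|_{X^s}+\|g_0\|_{X^s}\leq\Lambda.
\end{equation}
We set $\kappa:=1/(9s+10)$, so that $(1-\kappa)(s+\frac19)=s+\kappa$.

\begin{lemma}\label{l:energy}
For $N\geq2$ and $1\leq\rho\leq R$,
\[
\|u\|_{\{N\leq|\zeta|\leq2N,\ \rho\leq|\eta|\leq R\}}\lesssim\Lambda^3N^{-s}\rho^{-1}\Big(1+(N/R)^{1/2}+RN^{-\kappa}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the multiplier with symbol
\[
m(\zeta)=\Big[\chi\Big(\frac{|\zeta|}{2N}\Big)-\chi\Big(\frac{2|\zeta|}{N}\Big)\Big]\chi\Big(\frac{|\eta|}R\Big),
\]
and let $U=\Pi u$. The symbol is supported in $\{N/2\leq|\zeta|\leq4N,\ |\eta|\leq2R\}$ and equals $1$ on the set in the statement. The quantity to be estimated is thus at most $\rho^{-1}\|\nabla_vU\|_2$. Since $\Pi$ is a convolution in $(x,v)$ at scale $1/N$ followed by a convolution in $v$ at scale $1/R$, its kernel $k(y,w)$, a real Schwartz function, satisfies
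\begin{equation}\label{e:kernel}
\int|k|\lesssim1,\qquad\int|y||k|\lesssim N^{-1},\qquad\int|w||k|\lesssim N^{-1}+R^{-1}.
\end{equation}

First we estimate the commutator $E:=\Pi(Au)-A\Pi u$. Let $B=A-I$ and
\[
M=N^{1-\kappa}/16,\qquad B'=S_MB,\qquad u'=S_{N/8}u.
\]
Both $u'$ and $B'u'$ have frequencies in $\{|\zeta|\leq3N/8\}$, so $\Pi$ annihilates them. Therefore
\[
E=[\Pi,B-B']u+[\Pi,B'](u-u').
\]
As $\Pi$ is bounded on $L^2$ and on $L^\infty$, the first term has $L^2$ norm
\[
\lesssim\|B-B'\|_2\|u\|_\infty\leq\Lambda^2M^{-s-1/9}\lesssim\Lambda^2N^{-s-\kappa}.
\]
At each time, the second term equals
\[
\iint k(y,w)\big[B'(x-y,v-w)-B'(x,v)\big](u-u')(x-y,v-w)\dd y\dd w.
\]
By \eqref{e:SM} and \eqref{e:Lambda}, the bracket is $O(\Lambda M|y|+\Lambda|w|)$ and $\|u-u'\|_2\lesssim\Lambda N^{-s}$. Minkowski's inequality and \eqref{e:kernel} now give
\begin{equation}\label{e:commutator}
\|E\|_2\lesssim\Lambda^2N^{-s}(N^{-\kappa}+R^{-1}).
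\end{equation}

Next, we apply $\Pi$ to \eqref{e:linear} and obtain
\begin{equation}\label{e:U}
YU-\nabla_v\cdot(A\nabla_vU)=\partial_{ij}E_{ij}+\partial_i\big(U\partial_jA_{ij}+(\Pi g)_i\big)+\Pi g_0+[Y,\Pi]u.
\end{equation}
The operator $[Y,\Pi]$ is the multiplier with symbol $-\xi\cdot\nabla_\eta m$, which is $O(1+N/R)$ and is supported in $\{|\zeta|\geq N/2\}$. Hence
\[
\|U\|_2+\|\Pi g\|_2+\|\Pi g_0\|_2\lesssim\Lambda N^{-s},\qquad\|[Y,\Pi]u\|_2\lesssim\Lambda N^{-s}(1+N/R).
\]
We may test \eqref{e:U} with $U$. Indeed, $YU=\Pi Yu+[Y,\Pi]u$ is in $L^2$, and so are all $(x,v)$-derivatives of $U$ with any polynomial weight, because $u$ has bounded support. In particular $\int U\,YU=\frac12\|U(T)\|_{L^2(\R^{2d})}^2\geq0$. We move both derivatives from $E$ onto $U$, and use \eqref{e:commutator} and $\|D_v^2U\|_2\leq2R\|\nabla_vU\|_2$. The result is
\[
\Lambda^{-1}\|\nabla_vU\|_2^2\lesssim\Lambda^2N^{-s}(1+RN^{-\kappa})\|\nabla_vU\|_2+\Lambda^2N^{-2s}(1+N/R).
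\]
Young's inequality gives the required bound on $\|\nabla_vU\|_2$.
\end{proof}

The ranges of $\eta$ in which Lemmas \ref{l:average} and \ref{l:energy} gain a power of $N$ overlap. This yields the linear estimate.

\begin{theorem}\label{t:linear}
Let $u$ be a solution of \eqref{e:linear} with bounded support, let $A$ be symmetric, and assume \eqref{e:Lambda}. Then
\[
\|u\|_{X^{s+\eps}}\lesssim\Lambda^3,\qquad\text{where }\ \eps=\eps(s):=\frac\kappa9=\frac1{81s+90}.
\]
\end{theorem}

\begin{proof}
Let $N\geq2$ and $\rho_j=N^{1/3-2\eps+8\eps j}$ for $j\geq0$. Lemma \ref{l:product} gives $\|Au\|_{X^s}\lesssim\Lambda^2$, so by Lemma \ref{l:average},
\[
\|u\|_{\{|\zeta|\geq N,\ |\eta|\leq\rho_0\}}\lesssim\Lambda^2N^{-s-\eps}.
\]
We have $\rho_j\geq N^\eps$, $\rho_j^2\rho_{j+1}\geq N^{1+2\eps}$, and $\rho_{j+1}N^{-\kappa}/\rho_j=N^{-\eps}$. Lemma \ref{l:energy} therefore gives
\[
\|u\|_{\{N\leq|\zeta|\leq2N,\ \rho_j\leq|\eta|\leq\rho_{j+1}\}}\lesssim\Lambda^3N^{-s-\eps}.
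\]
Only the indices $j<1/(4\eps)$ contribute, since otherwise $\rho_j>N^2\geq2N$. It follows that $\|u\|_{\{N\leq|\zeta|\leq2N\}}\lesssim\Lambda^3N^{-s-\eps}$, and we sum this over $N,2N,4N,\dots$. The range $1\leq N<2$ is covered by $\|u\|_2\leq\Lambda$.
\end{proof}

\section{Smoothing for the Landau equation}\label{s:landau}

We first treat solutions for which decay and ellipticity are already known. Until the end of the proof of Proposition \ref{p:smooth}, we assume that $0<T\leq1$, that $f$ solves \eqref{e:double} in the sense of distributions on $(0,T)\times\R^{2d}$, and that for some $K,\nu>0$,
\begin{equation}\label{e:standing}
0\leq f\leq Ke^{-\nu|v|^2},\qquad\ba\geq K^{-1}\jap v^\gamma I.
\end{equation}

A \emph{cutoff} is any $\varphi\in C_c^\infty((0,\infty)\times\R^{2d})$. Given $z_0=(t_0,x_0,v_0)\in(0,T]\times\R^{2d}$, we set
\[
\varphi_{z_0}(t,x,v):=\varphi(t/t_0,\,x-x_0,\,v-v_0).
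\]
Products with $\varphi_{z_0}$ are extended by zero to $t\leq0$. We call a quantity depending on $z_0$ \emph{moderate} if it is at most $Ct_0^{-q}\jap{v_0}^q$ for some $C,q$. We call it \emph{rapidly decreasing} if, for every $n$, it is at most $Ct_0^{-q}\jap{v_0}^{-n}$ for some $C,q$. These constants may depend on $d,\gamma,K,\nu$, on the cutoffs, and on indices such as $s$ and $n$. They do not otherwise depend on $f$, and they do not depend on $T$ or $z_0$. A moderate quantity times a rapidly decreasing one is rapidly decreasing. The statement to be iterated is
\begin{equation}\tag{$\mathrm P_s$}
\|\varphi_{z_0}f\|_{X^s}\text{ is rapidly decreasing for every cutoff }\varphi.
\end{equation}
The next lemma shows that $\ba$ is more regular than $f$.

\begin{lemma}\label{l:coefficients}
Assume $(\mathrm P_s)$, and let $\varphi$ be a cutoff.
\begin{enumerate}
\item[\textup{(a)}] The $X^s$ norms of $\varphi_{z_0}\ba$ and $\varphi_{z_0}\nabla_v\ba$ are moderate.
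\item[\textup{(b)}] The function $u=\varphi_{z_0}f$ solves $Yu=\partial_{ij}(\ba_{ij}u)+\nabla_v\cdot g+g_0$, where the $X^s$ norms of $u$, $\ba u$, $g$, and $g_0$ are rapidly decreasing.
\item[\textup{(c)}] The $X^{s+1/9}$ norm of $\varphi_{z_0}\ba$ is moderate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k$ be an entry of $a$ or of $\nabla a$. It is homogeneous of degree $\gamma+2$ or $\gamma+1$, and both degrees lie in $(-d,2)$. With $z_w=(t_0,x_0,v_0-w)$, we have
\begin{equation}\label{e:transfer}
\begin{gathered}
\big(\varphi_{z_0}(k*f)\big)(t,x,v)=\int_{\R^d}k(w)\,(\varphi_{z_w}f)(t,x,v-w)\dd w,\\
\int_{\R^d}|k(w)|\jap{v_0-w}^{-d-3}\dd w\lesssim\jap{v_0}^2.
\end{gathered}
\end{equation}
The claim follows from Minkowski's inequality, translation invariance, and $(\mathrm P_s)$ with $n=d+3$.

(b) Multiplying \eqref{e:double} by $\varphi_{z_0}$ gives the equation, with
\[
g=2\big(\varphi_{z_0}\bb-\ba\nabla_v\varphi_{z_0}\big)f,\qquad
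g_0=\big(Y\varphi_{z_0}+\ba_{ij}\partial_{ij}\varphi_{z_0}-2\bb\cdot\nabla_v\varphi_{z_0}\big)f.
\]
Derivatives of cutoffs are cutoffs, and
\[
Y\varphi_{z_0}=t_0^{-1}(\partial_t\varphi)_{z_0}+(v\cdot\nabla_x\varphi)_{z_0}+v_0\cdot(\nabla_x\varphi)_{z_0}.
\]
Let $\psi$ be a cutoff equal to $1$ on the support of $\varphi$. In $\ba u$, $g$, and $g_0$, we may replace $\ba$ and $\bb$ by $\psi_{z_0}\ba$ and $\psi_{z_0}\bb$. The bounds then follow from (a), $(\mathrm P_s)$, and Lemma \ref{l:product}.

(c) By (b) and Lemma \ref{l:average} with $\rho=N^{1/9}$, the quantity
\[
\sup_{N\geq2}N^{s+1/9}\|\varphi_{z_0}f\|_{\{|\zeta|\geq N,\ |\eta|\leq N^{1/9}\}}
\]
is rapidly decreasing. By \eqref{e:transfer}, the same quantity with $\ba$ in place of $f$ is moderate. For the remaining frequencies,
\[
N^{s+1/9}\|\varphi_{z_0}\ba\|_{\{|\zeta|\geq N,\ |\eta|\geq N^{1/9}\}}\leq\|\nabla_v(\varphi_{z_0}\ba)\|_{X^s},
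\]
which is moderate by (a).
\end{proof}

\begin{proposition}\label{p:smooth}
Under the assumptions above, $f\in C^\infty((0,T]\times\R^{2d})$, and for every $\mu'<\nu$,
\[
|\partial_t^j\partial_x^\beta\partial_v^\alpha f|\leq Ct^{-q}e^{-\mu'|v|^2},
\]
where $C$ and $q$ depend only on $d,\gamma,K,\nu,\mu'$, and the order of the derivative.
\end{proposition}

\begin{proof}
\emph{Step 1: $(\mathrm P_s)$ holds for all $s$.} The statement $(\mathrm P_0)$ follows from \eqref{e:standing}. Assume $(\mathrm P_s)$, and let $u=\varphi_{z_0}f$. Choose a cutoff $0\leq\psi\leq1$ equal to $1$ on the support of $\varphi$, and set
\[
A=\psi_{z_0}\ba+(1-\psi_{z_0})I.
\]
Then $Au=\ba u$, and $A\geq c\jap{v_0}^\gamma I$ for some $c>0$ by \eqref{e:standing}. By Lemma \ref{l:coefficients}, $u$ solves \eqref{e:linear}, and \eqref{e:Lambda} holds with a moderate $\Lambda$. Theorem \ref{t:linear} shows that $\|u\|_{X^{s+\eps}}$ is moderate. Since $\|u\|_{X^s}$ is rapidly decreasing, \eqref{e:interp} gives $(\mathrm P_{s+\eps/2})$. As $\eps(s)$ is bounded below on bounded intervals, any given $s$ is passed in finitely many steps.

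\emph{Step 2: derivatives in $x$ and $v$.} Fix $\ell\geq0$. By Lemma \ref{l:coefficients}(b) with $s=\ell+3$, the function $\partial_tu=Yu-v\cdot\nabla_xu$ has moderate norm in $L^2_tH^\ell_{x,v}$. Since $u$ vanishes near $t=0$, it has moderate norm in $C([0,T];H^\ell)$. Take $\varphi=1$ near $(1,0,0)$ and use Sobolev embedding. We find that all $(x,v)$-derivatives of $f$ are continuous on $(0,T]\times\R^{2d}$, and that their values at $z_0$ are moderate in size. On the unit ball $B\subset\R^{2d}$ centered at $(x_0,v_0)$, the classical interpolation inequality gives, for $m>\ell$,
\[
\|f(t_0)\|_{C^\ell(B)}\lesssim\|f(t_0)\|_{L^\infty(B)}^{1-\ell/m}\,\|f(t_0)\|_{C^m(B)}^{\ell/m}.
\]
Choose $m$ with $(1-\ell/m)\nu>\mu'$. The last factor is moderate, so by \eqref{e:standing} the right side is at most $Ct_0^{-q}e^{-\mu'|v_0|^2}$.

\emph{Step 3: derivatives in $t$.} Let $\mathcal G$ be the space of functions on $(0,T]\times\R^{2d}$ whose $(x,v)$-derivatives of every order are continuous and obey a bound $Ct^{-q}e^{-\mu'|v|^2}$ for each $\mu'<\nu$. It is preserved by differentiation in $x$ and $v$, by multiplication by $v_i$, and by the bilinear maps $(h_1,h_2)\mapsto(a_{ik}*h_1)h_2$, with control of the constants. By Step 2, $f\in\mathcal G$ and
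\[
\partial_tf=-v\cdot\nabla_xf+\partial_i\big[(a_{ik}*f)\partial_kf-(a_{ik}*\partial_kf)f\big].
\]
If $f,\dots,\partial_t^jf\in\mathcal G$, then differentiating this identity $j$ times in $t$ shows that $\partial_t^{j+1}f\in\mathcal G$. Induction on $j$ completes the proof.
\end{proof}

It remains to obtain \eqref{e:standing} from the hypotheses of Theorem \ref{t:main}. For $\nu\geq0$, define
\[
W_\nu:=e^{\nu|v|^2}(\ba_{ij}\partial_{ij}+\bc)e^{-\nu|v|^2}=4\nu^2\,\ba v\cdot v-2\nu\tr\ba+\bc.
\]

\begin{lemma}\label{l:comparison}
Let $f$ be a bounded weak solution satisfying \eqref{e:hydro}. Let $\Phi=\theta(t)e^{-\nu|v|^2}$, where $\theta>0$ is absolutely continuous. If $f_{\rm in}\leq\Phi(0,\cdot)$, and $\theta'/\theta\geq W_\nu$ almost everywhere on $\{f>\Phi\}$, then $f\leq\Phi$.
\end{lemma}

\begin{proof}
The function $h=(f-\Phi)_+$ is bounded and vanishes at $t=0$. On $\{h>0\}$ we have $Y\Phi\geq\nabla_v\cdot(\ba\nabla_v\Phi)+\bb\cdot\nabla_v\Phi+\bc\Phi$. Subtract this from \eqref{e:landau} and test with $h\omega^2$, where $\omega\in C_c^\infty(\R^{2d})$. This is allowed because $\nabla_vf,Yf\in L^2_{\rm loc}$. Using Cauchy--Schwarz for the form $\ba\geq0$, and $\nabla_v\cdot\bb=\bc$, we obtain
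\[
\frac12\int_{\R^{2d}}h(t)^2\omega^2\leq\int_0^t\!\!\int_{\R^{2d}}h^2\Big(\omega\,v\cdot\nabla_x\omega+\ba\nabla_v\omega\cdot\nabla_v\omega-\omega\,\bb\cdot\nabla_v\omega+\frac12\bc\,\omega^2\Big).
\]
Let $\omega_0=(1+|x|^2+|v|^2)^{-d}\in L^2(\R^{2d})$ and take $\omega=\omega_0\,\chi(|(x,v)|/R)$. Then $|\nabla\omega|\leq C\omega_0/\jap v$ uniformly in $R\geq1$, so by Lemma \ref{l:A}(a) the expression in parentheses is at most $C\omega_0^2$. We let $R\to\infty$, and Gronwall's inequality gives $h=0$.
\end{proof}

The result that we quote is \cite[Theorem 1.1]{CSS}: \emph{if $\gamma\in(-2,0)$ and $f$ is a bounded weak solution satisfying \eqref{e:hydro}, then}
\begin{equation}\label{e:CSS}
f(t,x,v)\leq K_0(1+t^{-d/2})(1+|v|)^{-1},\qquad K_0=K_0(d,\gamma,m_0,M_0,E_0,H_0).
\end{equation}

\begin{theorem}\label{t:gaussian}
Under the hypotheses of Theorem \textup{\ref{t:main}}, we have $f\leq Ke^{-\nu|v|^2}$ with $\nu=\min\{\mu,\mu_0\}$. The constants $\mu_0>0$ and $K$ have the dependence allowed there for $\mu_0$ and $C$, respectively.
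\end{theorem}

\begin{proof}
We first find a bound $f\leq L$ on which $K$ is allowed to depend. If $\gamma\leq-2$, we take $L=\|f\|_{L^\infty}$. If $\gamma>-2$, then \eqref{e:CSS} gives $f\leq2K_0$ for $t\geq1$. For $t\leq1$, \eqref{e:CSS} and \eqref{e:riesz} give $W_0=\bc\leq Ct^{\gamma/2}$, with $C$ depending only on $d,\gamma,M_0,K_0$. This is integrable at $t=0$, so Lemma \ref{l:comparison} with exponent $0$ and $\theta(t)=C_0\exp(C\int_0^t\tau^{\gamma/2}\dd\tau)$ bounds $f$ for $t\leq1$ as well.

Let $c_1,C_1,R_0$ be the constants of Lemma \ref{l:A}(c), and set $\mu_0=c_1/(4C_1)$. When $\gamma>-2$, this number does not depend on $L$. Since $\nu\leq\mu_0$,
\begin{equation}\label{e:W}
W_\nu\leq\bc-\nu c_1|v|^{\gamma+2}\qquad\text{for }|v|\geq R_0.
\end{equation}
Together with Lemma \ref{l:A}(a), this shows that $W_\nu\leq C$ everywhere. Lemma \ref{l:comparison} with $\theta=C_0e^{Ct}$ proves the claim with $K=C_0e^{CT_0}$, which suffices if $\gamma\leq-d/2-1$.

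If $\gamma>-d/2-1$, then \eqref{e:W} and Lemma \ref{l:A}(d) give an $R_1$, independent of $T_0$, such that $W_\nu\leq0$ for $|v|\geq R_1$. Take the constant $\theta=K=\max\{C_0,Le^{\nu R_1^2}\}$. Then $\{f>\Phi\}\subset\{|v|>R_1\}$, and Lemma \ref{l:comparison} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}}]
By Theorem \ref{t:gaussian} and Lemma \ref{l:A}(b), the bounds \eqref{e:standing} hold on $[0,T_0]\times\R^{2d}$ with $\nu=\min\{\mu,\mu_0\}$ and a constant $K$ of the stated dependence. Since $\ba$ and $\nabla_v\ba$ are locally bounded, $f$ solves \eqref{e:double}. Proposition \ref{p:smooth} with $T=\min\{1,T_0\}$ gives smoothness and \eqref{e:pointwise} for $t\leq T$. For $t_0\in(1,T_0]$, we apply the proposition with $T=1$ to $f(t_0-1+t,x,v)$ and evaluate the estimate at $t=1$.
\end{proof}

\appendix

\section{Pointwise bounds on the coefficients}\label{s:A}

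The bounds in this appendix are known \cite{DV,Silvestre,CSS,HS}, and for bounded $f$ their proofs are short. The variables $t$ and $x$ are fixed and omitted. For $h\geq0$ and $-d<\sigma\leq0$, splitting the integral at $|v-w|=(\|h\|_{L^1}/\|h\|_{L^\infty})^{1/d}$ gives
\begin{equation}\label{e:riesz}
\int_{\R^d}|v-w|^\sigma h(w)\dd w\leq C_{d,\sigma}\|h\|_{L^\infty}^{-\sigma/d}\|h\|_{L^1}^{1+\sigma/d}.
\end{equation}

\begin{lemma}\label{l:A}
Let $0\leq f\leq L$ satisfy the mass and energy bounds in \eqref{e:hydro}. Then, with constants depending only on $d,\gamma,m_0,M_0,E_0,L$:
\begin{enumerate}
\item[\textup{(a)}] $|\ba|\lesssim\jap v^2$, $|\bb|+|\nabla_v\ba|\lesssim\jap v$, and $0\leq\bc\lesssim1$.
\item[\textup{(b)}] $\ba e\cdot e\gtrsim\jap v^\gamma$ for every unit vector $e$.
\end{enumerate}
If $\gamma\leq-2$, assume also \eqref{e:moment} and let the constants depend on $P_0$. Then:
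\begin{enumerate}
\item[\textup{(c)}] There are $c_1,C_1,R_0>0$, independent of $L$ if $\gamma>-2$, such that $\tr\ba\geq c_1|v|^{\gamma+2}$ and $\ba v\cdot v\leq C_1|v|^{\gamma+2}$ for $|v|\geq R_0$.
\item[\textup{(d)}] If $\gamma>-d/2-1$, there is $\delta=\delta(d,\gamma)>0$ such that $\bc\lesssim|v|^{\gamma+2-\delta}$ for $|v|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $|\cdot|^\sigma*f$ is bounded for $-d<\sigma\leq0$ by \eqref{e:riesz}. For $0<\sigma\leq2$, it is $O(\jap v^\sigma)$ by the mass and energy bounds. Take $\sigma=\gamma+2$, $\gamma+1$, and $\gamma$. If $\gamma=-d$, the bound on $\bc$ is immediate.

(b) Let $R=(2E_0/m_0)^{1/2}$, so that $\int_{B_R}f\geq m_0/2$. The definition of $a$ gives
\begin{equation}\label{e:line}
\ba(v)e\cdot e=a_{d,\gamma}\int_{\R^d}|v-w|^\gamma\dist(w,v+\R e)^2f(w)\dd w.
\end{equation}
The points of $B_R$ within distance $r$ of the line $v+\R e$ carry mass at most $C_dLRr^{d-1}$. Choose $r$ so that this equals $m_0/4$. The rest of $B_R$ contributes at least $a_{d,\gamma}(|v|+R)^\gamma r^2m_0/4$ to \eqref{e:line}.

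(c) Let $|v|\geq R_0:=\max\{1,2R\}$. We have $\tr\ba=(d-1)a_{d,\gamma}|\cdot|^{\gamma+2}*f$, and the mass in $B_R$ gives the lower bound. For the upper bound, take $e=v/|v|$ in \eqref{e:line}. The line then passes through $0$ and $v$, so the distance is at most $\min\{|w|,|v-w|\}$. With $D=B_{|v|/2}(v)$, we get
\[
\ba e\cdot e\lesssim E_0|v|^\gamma+\int_D|v-w|^{\gamma+2}f(w)\dd w.
\]
If $\gamma>-2$, the last integral is $\lesssim|v|^{\gamma+2}\int_Df\lesssim E_0|v|^\gamma$, and $L$ has not been used. If $\gamma\leq-2$, then $\int_Df\lesssim|v|^{-p}$. By \eqref{e:riesz} for $h=f\mathbf 1_D$ and the choice of $p$, the integral is $\lesssim|v|^{-p(d+\gamma+2)/d}\leq|v|^\gamma$.

(d) If $\gamma>-2$, use (a) and take $\delta=\gamma+2$. Otherwise $-d\leq-d/2-1<\gamma\leq-2$. Splitting at $D$ and using \eqref{e:riesz} as in (c), we find $\bc\lesssim|v|^\gamma+|v|^{-p(d+\gamma)/d}$. The condition $\gamma>-d/2-1$ means that $|\gamma|<d+\gamma+2$, and hence
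\[
\frac{p(d+\gamma)}d>\frac{|\gamma|(d+\gamma)}{d+\gamma+2}=|\gamma|-\frac{2|\gamma|}{d+\gamma+2}>|\gamma|-2.\qedhere
\]
\end{proof}

\end{document}
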